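\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\unm}{\tfrac{1}{2}}
\newcommand{\unc}{\tfrac{1}{4}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ricci}{Ric}
\DeclareMathOperator{\spann}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
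\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The structure of solsolitons]{A short proof of the structure theorem for Ricci soliton solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lauret, an expanding solsoliton is an extension of a nilsoliton by
commuting normal derivations, with a prescribed inner product on the added directions.
The known proofs depend on a stratification from real geometric invariant theory. We
give a self-contained proof that uses only linear algebra and Lie's theorem. The
stratification is replaced by one least squares problem for the weights of a filtration
of the Lie algebra. As an application, we recover that Einstein solvmanifolds of
negative scalar curvature are standard.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Expanding homogeneous Ricci solitons model the long-time behavior of immortal
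homogeneous Ricci flows (see \cite{BL1}), and solvable Lie groups are their main source.
A left-invariant metric on a simply connected Lie group with Lie algebra $\ggo$ is a
Ricci soliton as soon as its Ricci operator has the form
\begin{equation}\label{sol}
\Ricci=cI+D, \qquad c\in\RR,\quad D\in\Der(\ggo).
\end{equation}
Such a metric is called a {\it solsoliton} if $\ggo$ is solvable and a {\it nilsoliton}
if $\ggo$ is nilpotent. Lauret \cite[Theorem 4.8]{L2} reduced solsolitons with $c<0$ to
nilsolitons: the nilradical is a nilsoliton, and its orthogonal complement is abelian,
acts by normal operators and has its inner product determined by this action. This
includes his solution \cite{L1} of the problem, left open in Heber's work \cite{H}, of
whether Einstein solvmanifolds are standard.

The proof in \cite{L2} rests on the Kirwan--Ness stratification of the space of brackets.
It uses a list of properties of the label $\beta$ of the stratum containing the
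nilradical (see \cite[Theorem 3.1]{L2}). Among them are the positive definiteness of
$\beta+\|\beta\|^2I$ and the orthogonality of $\beta$ to derivations, which are obtained
in \cite{L1} after describing the strata by semistable vectors, and a lower bound for the
norm of the moment map. The later proofs and generalizations known to us
\cite{LL,J,BL1,CCZ} also rely on the stratification, for which \cite{BL2} gives an
analytic treatment.

The purpose of this note is to prove the full theorem (see Theorem \ref{main}) without
that theory. Among the filtrations compatible with the bracket of the whole Lie algebra,
we take the one whose weights are closest to $(1,\dots,1)$. Everything needed about it
follows by comparison with a few obvious competitors (see Section \ref{filt}). For
instance, its weights are nonnegative, since otherwise we could replace the negative ones
by $0$. Equation (\ref{sol}) forces this filtration to come from an orthogonal grading,
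and the theorem is then read off from the grading (see Section \ref{structure}). Strict
positivity on the nilradical is never needed as an input. Semistability, orbit closures
and the moment map bound do not appear, and abelian nilradicals need no separate
treatment. Beyond linear algebra, we quote only the formula for the Ricci operator and
Lie's theorem.

Several ingredients are not new. The filtration is Kempf's optimal one-parameter subgroup
\cite{K} in elementary form, and the proof of its uniqueness is his argument, which is also
the starting point of \cite[Section 2]{L1}. Such filtrations of algebras are studied for
their own sake in \cite{Jo}. B\"ohm and Lafuente \cite{BL1} already work with the label of
the whole Lie algebra, whose properties they derive from the stratum of the nilradical.
The trace computation in Proposition \ref{grading} is the Cauchy--Schwarz argument of
\cite{L1,L2}, written as a completed square as in \cite{CCZ}. Pairing with commutators
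$[T,T^t]$ comes from \cite{H,L2}, and tracing over an abelian ideal from \cite{D}. Our
contribution is to show that a weaker set of properties suffices for the theorem, and that
each of them has a direct proof of a few lines.

\section{Ricci curvature of metric Lie algebras}\label{prelim}

Let $(\ggo,\ip)$ be a real metric Lie algebra with bracket $\mu=[\cdot,\cdot]$, nilradical
$\ngo$ and orthonormal basis $\{X_i\}$. For $L\in\End(\ggo)$ we write $S(L)=\unm(L+L^t)$.
The Ricci operator of the corresponding left-invariant metric is (see \cite[7.38]{B})
\begin{equation}\label{ricci}
\Ricci=R-\unm B-S(\ad H),
\end{equation}
where $\la H,X\ra=\tr\ad X$, $\la BX,Y\ra=\tr(\ad X\ad Y)$ and
\begin{equation}\label{R}
\la RX,Y\ra=-\unm\sum_i\la[X,X_i],[Y,X_i]\ra
+\unc\sum_{i,j}\la[X_i,X_j],X\ra\la[X_i,X_j],Y\ra .
\end{equation}
We collect some standard consequences.

The formula $\pi(L)\nu=L\nu(\cdot,\cdot)-\nu(L\cdot,\cdot)-\nu(\cdot,L\cdot)$ defines a
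representation of $\End(\ggo)$ on $\Lambda^2\ggo^*\otimes\ggo$. It satisfies
$\pi(L)^t=\pi(L^t)$ for the inner product
$\la\nu,\nu'\ra=\sum_{i,j}\la\nu(X_i,X_j),\nu'(X_i,X_j)\ra$, and $\pi(L)\mu=0$ means that
$L$ is a derivation. Putting $X=LX_k$, $Y=X_k$ in (\ref{R}) and summing over $k$ gives
\begin{equation}\label{mm}
\tr RL=\unc\la\pi(L)\mu,\mu\ra .
\end{equation}
Hence, for all $\delta\in\Der(\ggo)$ and $L\in\End(\ggo)$,
\begin{equation}\label{comm}
\tr R[\delta,L]=\unc\la\pi(L)\mu,\pi(\delta^t)\mu\ra .
\end{equation}
The invariance of the Killing form reads $B\delta+\delta^tB=0$. Together with (\ref{mm}),
it yields
\begin{equation}\label{ort}
\tr R\delta=\tr B\delta=0, \qquad \delta\in\Der(\ggo).
\end{equation}

If $X\in\ngo$, then $\ad X$ maps each term of the chain
$\ggo\supset\ngo\supset[\ngo,\ngo]\supset\dots\supset 0$ into the next one, while a
derivation preserving $\ngo$ preserves each term. So $\ad X$ is nilpotent and
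\begin{equation}\label{nil}
\tr(\delta\ad X)=0, \qquad X\in\ngo,\quad \delta\in\Der(\ggo),\quad \delta\ngo\subset\ngo.
\end{equation}
In particular $H\perp\ngo$ and $B\ngo=0$, and $\Ricci=R$ when $\ggo$ is nilpotent. When
$\ggo$ is solvable, $[\ggo,\ggo]\subset\ngo$ by Lie's theorem.

Two special cases of (\ref{R}) will be used. If $A\perp[\ggo,\ggo]$, the second sum
vanishes for $X=A$, and so
\begin{equation}\label{blockA}
\la(R-\unm B)A,Y\ra=-\tr\big(S(\ad A)\ad Y\big), \qquad Y\in\ggo.
\end{equation}
Suppose next that $\ggo=\ug\oplus\mg$ is an orthogonal sum of a subalgebra $\ug$ and a
nilpotent ideal $\mg$ with Ricci operator $\Ricci_\mg$. Let $\{Y_i\}$ be an orthonormal
basis of $\ug$ and put $T_i=\ad Y_i|_\mg$. For $X=Y\in\mg$, the terms of (\ref{R}) that
involve some $Y_i$ add up to $\unm\sum(\|T_i^tX\|^2-\|T_iX\|^2)$. Thus
\begin{equation}\label{blockM}
\la(R-\unm B)X,X\ra=\la(\Ricci_\mg+Q)X,X\ra, \quad X\in\mg,
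\qquad Q:=\unm\sum_i[T_i,T_i^t].
\end{equation}

\section{Filtrations of a Lie algebra}\label{filt}

A basis $\{X_1,\dots,X_n\}$ of $\ggo$, not necessarily orthonormal, and a vector of
{\it weights} $w\in\RR^n$ define a {\it filtration}
$$
\ggo^r=\spann\{X_i:w_i\geq r\}, \qquad r\in\RR.
$$
A basis is {\it adapted} to a filtration if each $\ggo^r$ is spanned by some of its
vectors. Any adapted basis defines the filtration in the above way, and its weights are
determined up to order by the numbers $\dim\ggo^r$. We speak of a {\it Lie filtration} if
$[\ggo^r,\ggo^s]\subset\ggo^{r+s}$ for all $r,s$. In terms of any adapted basis, with
$[X_i,X_j]=\sum c_{ij}^kX_k$, this says that
\begin{equation}\label{cone}
w_k\geq w_i+w_j \qquad\text{whenever}\quad c_{ij}^k\neq 0.
\end{equation}

Let $P_r$ be the orthogonal projection onto $\ggo^r$. The {\it operator} of the filtration
is the symmetric map $E$ that acts by the scalar $r$ on the orthogonal complement of
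$\bigcup_{s>r}\ggo^s$ in $\ggo^r$. An orthonormal basis of eigenvectors of $E$ is adapted,
with $EX_i=w_iX_i$. Computing (\ref{mm}) in such a basis, we see that for every Lie
filtration
\begin{equation}\label{pos}
\tr RE=\unc\sum_{i,j,k}(w_k-w_i-w_j)(c_{ij}^k)^2\geq 0,
\end{equation}
and that equality holds if and only if $E\in\Der(\ggo)$.

The following fact is classical.

\begin{lemma}\label{two}
Any two filtrations of a finite-dimensional vector space have a common adapted basis.
\end{lemma}

\begin{proof}
We use induction on the dimension. Choose a hyperplane $U$ containing all proper members
of the first filtration, and a vector $X\notin U$ in the smallest member of the second
that is not contained in $U$. Each member $V$ of either filtration lies in $U$ or equals
$(V\cap U)\oplus\RR X$. So it suffices to add $X$ to a basis of $U$ adapted to the two
induced filtrations.
\end{proof}

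\begin{proposition}\label{opt}
Every Lie algebra $\ggo$ has exactly one Lie filtration that minimizes
$q(w)=\sum(w_i-1)^2$. This filtration and its operator $E$, relative to any inner product,
have the following properties:
\begin{itemize}
\item[(a)] Each $\ggo^r$ is invariant under $\Der(\ggo)$, and so is an ideal.
\item[(b)] All weights are nonnegative, and the image of $E$ is a nilpotent ideal.
\item[(c)] $\tr E^2=\tr E$, and $\tr E\delta=\tr\delta$ for every $\delta\in\Der(\ggo)$.
\end{itemize}
\end{proposition}

\begin{proof}
For a fixed basis, the solutions of (\ref{cone}) form a closed convex cone in $\RR^n$ that
depends only on which $c_{ij}^k$ vanish. As the basis varies, only finitely many cones
occur, so $q$ attains a minimum on their union. By Lemma \ref{two}, two minimizing
filtrations are given by two points of the same cone, relative to the same basis. These
points coincide because $q$ is strictly convex.

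(a) For $\delta\in\Der(\ggo)$, the automorphisms $e^{s\delta}$ carry Lie filtrations to Lie
filtrations with the same weights. By uniqueness they preserve each $\ggo^r$, and hence so
does $\delta$.

(b) Fix an adapted basis and put $w_i^+=\max\{w_i,0\}$. If $c_{ij}^k\neq0$, then
$w_k\geq w_i$ and $w_k\geq w_j$, since the $\ggo^r$ are ideals. Therefore
$$
w_k^+\geq\max\{0,\,w_i,\,w_j,\,w_i+w_j\}=w_i^++w_j^+,
$$
that is, $w^+$ satisfies (\ref{cone}). A negative weight would give $q(w^+)<q(w)$, so
there is none. The image of $E$ is then the ideal $\ggo^r$ for small $r>0$. It is nilpotent
because brackets of $m$ of its elements lie in $\ggo^{mr}$, which is zero for large $m$.

(c) If, in some adapted basis, $w+s\lambda$ satisfies (\ref{cone}) for all $s$ near $0$,
then differentiating $q(w+s\lambda)$ at $s=0$ gives
\begin{equation}\label{crit}
\sum w_i\lambda_i=\sum\lambda_i .
\end{equation}
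The choice $\lambda=w$ shows that $\tr E^2=\tr E$.

Now let $\delta\in\Der(\ggo)$. Write $\ggo=\bigoplus_{a\in\RR}\ggo_a$, where
$\ggo_a\otimes\CC$ is the sum of the generalized eigenspaces of $\delta$ for the
eigenvalues of real part $a$. The Leibniz rule gives $[\ggo_a,\ggo_b]\subset\ggo_{a+b}$.
By (a), each $\ggo^r$ is the sum of its intersections with the $\ggo_a$, so there is an
adapted basis with $X_i\in\ggo_{\lambda_i}$ for some $\lambda\in\RR^n$. In this basis
$c_{ij}^k\neq0$ implies $\lambda_k=\lambda_i+\lambda_j$, and thus (\ref{crit}) holds.
Moreover $\tr P_r\delta=\tr\delta|_{\ggo^r}=\sum_{w_i\geq r}\lambda_i$, since the trace of
a real operator is the sum of the real parts of its eigenvalues. As
$E=\int_0^\infty P_r\,dr$ by (b), we conclude that
$$
\tr E\delta=\int_0^\infty\sum_{w_i\geq r}\lambda_i\,dr
=\sum w_i\lambda_i=\sum\lambda_i=\tr\delta . \qedhere
$$
\end{proof}

We call this filtration {\it optimal}.

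\begin{example}
If $\ggo$ is abelian, then $E=I$. For the Heisenberg algebra $[X_1,X_2]=X_3$, applying (a)
to the derivation $X_i\mapsto iX_i$ shows that $\{X_1,X_2,X_3\}$ is adapted. The optimal
weights are thus the point of the half-space $w_3\geq w_1+w_2$ nearest to $(1,1,1)$, namely
$(\tfrac23,\tfrac23,\tfrac43)$. These are the eigenvalues of $D$ for the Heisenberg
nilsoliton with $c=-1$.
\end{example}

\begin{remark}
For nonabelian $\ggo$, the operator $E$ corresponds to $I+\beta/\|\beta\|^2$, where $\beta$
is the stratum label of the bracket of $\ggo$ (compare \cite[Section 2]{L1}). We make no
use of this.
\end{remark}

\section{Structure of solsolitons}\label{structure}

We first show that the soliton equation turns the optimal filtration into a grading.
Solvability plays no role in this step.

\begin{proposition}\label{grading}
Let $(\ggo,\ip)$ be a metric Lie algebra with $\Ricci=-I+S(D)$ for some $D\in\Der(\ggo)$.
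Then the operator $E$ of the optimal filtration is a derivation, $E=S(D+\ad H)$, and
\begin{equation}\label{key}
R-\unm B=E-I.
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=D+\ad H\in\Der(\ggo)$ and $F=S(\delta)$, so that $R-\unm B=F-I$ by
(\ref{ricci}). Multiplying this equation by $\delta$ and taking traces, we get
$\tr F^2=\tr F$ from (\ref{ort}). By Proposition \ref{opt}, we also have $BE=0$,
$\tr E^2=\tr E$ and $\tr EF=\tr E\delta=\tr F$. Multiplying by $E$ instead therefore gives
$\tr RE=\tr F-\tr E$. On the other hand,
$$
\tr(F-E)^2=\tr F-2\tr F+\tr E=\tr E-\tr F .
$$
Thus
$$
\tr(F-E)^2+\tr RE=0.
$$
Both terms are nonnegative, the second by (\ref{pos}). Hence $F=E$, and $E$ is a derivation
by the equality case of (\ref{pos}).
\end{proof}

From now on, $S$ is a {\it solvmanifold}, i.e.\ a simply connected solvable Lie group with a
left-invariant metric. Its metric Lie algebra is $(\sg,\ip)$, and $\ag$ is the orthogonal
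complement of the nilradical $\ngo$. The next lemma is \cite[Lemma 4.7]{L2}; we include a
proof.

\begin{lemma}\label{normal}
For $A\in\ag$, the operator $\ad A$ is normal if and only if $(\ad A)^t\in\Der(\sg)$.
\end{lemma}

\begin{proof}
If $\delta=\ad A$ is normal, then (\ref{comm}) with $L=\delta^t$ gives
$\pi(\delta^t)\mu=0$. If $\delta^t$ is a derivation, then
$[\delta^t,\delta]=\ad(\delta^tA)$, and $\delta^tA=0$ because $A\perp[\sg,\sg]$.
\end{proof}

We can now prove Lauret's theorem.

\begin{theorem}\label{main}\cite[Theorem 4.8]{L2}
Let $S$ be a solvmanifold, with $\sg=\ag\oplus\ngo$ as above, and let $c<0$. There exists
$D\in\Der(\sg)$ with $\Ricci=cI+D$ if and only if all of the following hold:
\begin{itemize}
\item[(i)] The induced metric on $\ngo$ is a nilsoliton with $\Ricci_\ngo=cI+D_1$,
$D_1\in\Der(\ngo)$.
\item[(ii)] $\ag$ is abelian.
\item[(iii)] For each $A\in\ag$, $(\ad A)^t$ is a derivation of $\sg$; equivalently, $\ad A$
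is normal.
\item[(iv)] For each $A\in\ag$, $\la A,A\ra=-\tfrac1c\tr S(\ad A)^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i)--(iv), and define $F\in\End(\sg)$ by $F|_\ag=0$ and $F|_\ngo=D_1$. For $A\in\ag$,
both $\ad A$ and its transpose are derivations that vanish on $\ag$ and preserve $\ngo$. By
(\ref{blockA}), (\ref{nil}) and (iv), the operator $R-\unm B$ preserves $\ag$ and equals
$cI$ there. By (\ref{blockM}), in which $Q=0$, it equals $\Ricci_\ngo$ on $\ngo$. Hence
$$
\Ricci=cI+F-S(\ad H).
$$
Here $S(\ad H)$ is a derivation by (iii), since $H\in\ag$. For $T=\ad A|_\ngo$, formula
(\ref{comm}) applied to $\ngo$ gives $\tr([\Ricci_\ngo,T]L)=\tr(\Ricci_\ngo[T,L])=0$ for all
$L\in\End(\ngo)$. So $D_1$ commutes with $T$, and $F$ is a derivation as well.

Conversely, assume that $\Ricci=cI+D$ with $D\in\Der(\sg)$. Multiplying the inner product by
$-c$, we may suppose that $c=-1$. Since $D$ is symmetric, Proposition \ref{grading} applies.
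We obtain an orthogonal decomposition
$$
\sg=\ug\oplus\mg, \qquad \ug=\Ker E,\quad \mg=E\sg,
$$
where $\ug$ is a subalgebra, being the kernel of a derivation, and $\mg\subset\ngo$ is an
ideal by Proposition \ref{opt}, (b). We show that $\ug$ acts on $\mg$ by normal operators,
and then that $\mg=\ngo$.

In the notation of (\ref{blockM}), equation (\ref{key}) gives
\begin{equation}\label{onm}
\Ricci_\mg+Q=E|_\mg-I.
\end{equation}
Each $T_i$ commutes with $E|_\mg$, because $[E,\ad Y_i]=\ad(EY_i)=0$. Thus
$\tr(E|_\mg-I)Q=0$. Multiplying (\ref{onm}) by $Q$, taking traces and applying (\ref{comm})
to $\mg$, whose bracket we denote by $\mu_\mg$, we get
$$
\tfrac18\sum_i\|\pi(T_i^t)\mu_\mg\|^2+\tr Q^2=0 .
$$
So $Q=0$. By Lie's theorem and the Gram--Schmidt process, $\mg\otimes\CC$ has a unitary
basis in which all the $T_i$ are upper triangular. In this basis,
$$
0=2\sum_k k\,Q_{kk}=\sum_i\sum_{k<l}(k-l)\,|(T_i)_{kl}|^2,
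$$
so all the $T_i$ are diagonal. Hence $\ad Y|_\mg$ is normal for every $Y\in\ug$.

Let $\ngo_0=\ug\cap\ngo$. For $Y\in\ngo_0$, the operator $\ad Y|_\mg$ is both normal and
nilpotent, so it vanishes. Therefore $\ngo_0$ is an ideal of $\sg$, and its center $\zg$ is
an abelian ideal of $\sg$. Assigning weight $1$ to $\zg$ and weight $0$ to $\zg^\perp$ thus
defines a Lie filtration, whose operator is the orthogonal projection $P$ onto $\zg$. As $B$
and $E$ vanish on $\zg$, it follows from (\ref{pos}) and (\ref{key}) that
$$
0\leq\tr RP=-\dim\zg .
$$
A nilpotent Lie algebra with trivial center is zero, so $\ngo_0=0$. This means that
$\mg=\ngo$ and $\ug=\ag$.

Now (i) is equation (\ref{onm}), with $D_1=E|_\ngo$. Since $\ag$ is a subalgebra,
$[\ag,\ag]\subset\ag\cap\ngo=0$, which is (ii). Each $\ad A$, $A\in\ag$, vanishes on $\ag$
and is normal on $\ngo$, which gives (iii) by Lemma \ref{normal}. Finally, (\ref{key}) and
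(\ref{blockA}) give $-\la A,A\ra=-\tr S(\ad A)^2$, which is (iv).
\end{proof}

The description of solsolitons up to isometry in \cite{L2} and the theorem of \cite{L1}
(for $c<0$) follow at once.

\begin{corollary}
A solsoliton with $c<0$ is isometric to the solvmanifold attached to an orthogonal
semidirect product $\ag'\ltimes\ngo$, where $\ngo$ is a nilsoliton with constant $c$, $\ag'$
is an abelian Lie algebra of symmetric derivations of $\ngo$, and
$\la A,A\ra=-\tfrac1c\tr A^2$ on $\ag'$.
\end{corollary}

\begin{proof}
The operators $T_A=\ad A|_\ngo$, $A\in\ag$, are normal and commute, so the derivations
$S(T_A)$ form an abelian Lie algebra $\ag'$. By (iv), $A\mapsto S(T_A)$ is an isometry onto
$\ag'$. Let $N$ be the connected subgroup with Lie algebra $\ngo$. In the coordinates
$(x,A)\mapsto x\exp A$ on $S=N\rtimes\exp\ag$, the metric is
$\|dA\|^2+\|e^{-T_A}(x^{-1}dx)\|^2$. By normality, it does not change when $T_A$ is replaced
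by $S(T_A)$.
\end{proof}

\begin{corollary}
An Einstein solvmanifold of negative scalar curvature is standard, that is,
$[\sg,\sg]^\perp$ is abelian.
\end{corollary}

\begin{proof}
Normalize $c=-1$ and take $D=0$. Then $S(\ad H)=E$, which is positive definite on
$\mg=\ngo$. So $[H,\ngo]=\ngo$, whence $[\sg,\sg]=\ngo$, and (ii) applies.
\end{proof}

\begin{remark}
To derive (i)--(iv) we only used that $\Ricci=cI+S(D)$ for some $c<0$ and $D\in\Der(\sg)$.
Hence a solvmanifold satisfying this weaker condition is already a solsoliton, a fact due to
Jablonski \cite{J}.
\end{remark}

\end{document}
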